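\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{The one-dimensional minimizer of a fractional\\
Allen--Cahn energy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Palatucci, Savin
and Valdinoci on existence, uniqueness, monotonicity and decay of the
one-dimensional minimizer of the fractional Allen--Cahn energy, for all
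$s\in(0,1)$ and without symmetry of the potential. The equation is written
as a convolution equation and integrated over the levels of a monotone
function. The resulting identity gives both existence and uniqueness. No
boundary value problem, barrier, extension or sliding argument is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the transition layer of a nonlocal phase
transition energy. Let $s\in(0,1)$ and let $W$ be a double-well potential,
that is, $W\in C^1(\R)$, $W(\pm1)=0$ and $W>0$ elsewhere. For
$\Omega\subseteq\R^n$, with complement $\CC\Omega$, set
\begin{equation}\label{energy}
\FF(u,\Omega)=\KK(u,\Omega)+\int_\Omega W(u)\,dx,\qquad
\KK(u,\Omega)=\frac12\iint_{\R^{2n}\setminus(\CC\Omega)^2}
\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .
\end{equation}
The associated Euler--Lagrange equation is the fractional Allen--Cahn
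equation
\begin{equation}\label{eq}
Lu+W'(u)=0\ \text{ in }\R^n,\qquad
Lu(x):=2\,P.V.\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .
\end{equation}
Thus $L$ is $(-\Delta)^s$, normalized so as to match \eqref{energy}
exactly. Any other normalization amounts to multiplying $W$ by a constant.
By a \emph{solution} we mean a bounded solution in the sense of
distributions. This includes the bounded continuous functions which satisfy
\eqref{eq} at every point (Lemma~\ref{pointwise}). We call $u$ a \emph{local
minimizer} in the ball $B_r$ if $\FF(u,B_r)\le\FF(u+\phi,B_r)$ for all
measurable $\phi$ vanishing outside $B_r$.

Palatucci, Savin and Valdinoci \cite{PSV} first relate monotonicity to
minimality, in every dimension.

\begin{theorem}[{\cite[Theorem 1]{PSV}}]\label{thm1}
Let $u\in C^1(\R^n)$ be a solution of \eqref{eq} with $\partial_{x_n}u>0$
and $u(x',x_n)\to\pm1$ as $x_n\to\pm\infty$, for each $x'\in\R^{n-1}$. Then
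$u$ is a local minimizer in every ball $B_r$.
\end{theorem}

Their main result concerns the case $n=1$. Let
\[
\XX=\Big\{u\in L^1_{\rm loc}(\R):\ \lim_{x\to\pm\infty}u(x)=\pm1\Big\}.
\]
When $s\le1/2$ the functions in $\XX$ have infinite total energy, so one
considers
\[
\GG(u)=\liminf_{R\to+\infty}\frac{\FF(u,[-R,R])}{\Psi(R)},\qquad
\Psi(R)=\begin{cases}R^{1-2s}&\text{if }s<1/2,\\ \log R&\text{if }s=1/2,\\
1&\text{if }s>1/2.\end{cases}
\]
A \emph{global minimizer} is a function $u$ with $\GG(u)<+\infty$ which is a
local minimizer in every $B_r$.

\begin{theorem}[{\cite[Theorem 2]{PSV}}]\label{thm2}
Let $n=1$, $W\in C^2(\R)$ and $W''(\pm1)>0$. There is a function
$u^{(0)}\in\XX\cap C^1(\R)$, with positive derivative, such that:
\begin{itemize}
\item[(i)] $u^{(0)}$ satisfies \eqref{eq} at every point. Every solution in
$\XX$ with values in $[-1,1]$, and in particular every monotone solution in
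$\XX$, is a translate of $u^{(0)}$.
\item[(ii)] $u^{(0)}$ is a global minimizer, and every global minimizer in
$\XX$ is a translate of $u^{(0)}$.
\item[(iii)] There is $C\ge1$ such that, for large $|x|$,
\[
|u^{(0)}(x)-\sign x|\le C|x|^{-2s},\qquad
\big|(u^{(0)})'(x)\big|\le C|x|^{-1-2s}.
\]
\item[(iv)] $u^{(0)}\in C^2(\R)$ if $W$ is smooth. More precisely, this
holds if $s>1/2$, or if $W''$ is H\"older continuous on $[-1,1]$ with an
exponent $\gamma>1-2s$.
\end{itemize}
\end{theorem}

Item (iv) needs a comment. In \cite{PSV} the potential is introduced as a
smooth function, while the hypothesis listed just before the theorem is
$W\in C^2(\R)$. We prove every conclusion under the weaker hypothesis, except
the $C^2$ regularity of $u^{(0)}$ when $s\le1/2$. That conclusion is false
for general $C^2$ potentials, as we show in Section~\ref{example}. We do not
revisit the higher-dimensional energy asymptotics of \cite[Theorem 3]{PSV}.

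The proof in \cite{PSV} minimizes $\FF$ on long intervals. It uses
regularity up to the boundary and an energy comparison to keep the
transition away from the endpoints, sliding to obtain minimality and
uniqueness, and two barriers to obtain the decay. This scheme was extended
to other kernels in \cite{CP} and to degenerate wells in \cite{DDPV}. A
second proof, by Cabr\'e and Sol\`a-Morales \cite{CSM} for $s=1/2$ and by
Cabr\'e and Sire \cite{CS1,CS2} in general, passes through the extension
problem in the half-plane. It also relies on minimizers in bounded domains
and on sliding.

Here we write \eqref{eq} as $u=J*g(u)$, where $J$ is a resolvent kernel of
$L$ and $g$ is increasing. After a small tilt $\eps x$ is added to the
equation, monotone iteration produces a transition from $-1$ to $+1$. One
identity, \eqref{identity} below, prevents this transition from spreading
out as $\eps\to0$. The same identity, applied to the running maximum of two
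solutions, shows that they are translates of each other. Neither step uses
the energy or the condition $W''(\pm1)>0$. The decay is then read off from
the resolvent kernel.

Several ingredients are borrowed. Fronts of convolution equations are a
classical topic \cite{BFRW,EM}. The use of the inverse of a monotone
profile, and of double integrals like the one in \eqref{identity}, goes back
to Alberti and Bellettini \cite{AB} (see also \cite{DT}). Their variational
theory assumes a kernel with finite first moment, which $J$ has only for
$s>1/2$. Related identities are the Hamiltonian identity of \cite{CSM,CS1}
and the spatial integration of \cite{KRU}. In terms of the inverse profile,
the tilt is the vanishing discount approximation of \cite{LPV}. Resolvent
kernels are a standard tool for decay estimates, as in \cite{FL}. Finally,
our proof of Theorem~\ref{thm1} is a discrete form of the calibration
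argument of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. The contribution
of this paper is the pair of arguments in Propositions~\ref{existence}
and~\ref{uniqueness}, which we have not found in the literature, and the
short proof that results from them.

Theorem~\ref{thm1} is proved in Section~\ref{sec2}. The equation on the line
is solved in Section~\ref{sec3}, and Theorem~\ref{thm2} follows in
Section~\ref{sec4}. The Appendix proves the linear facts that we use and
contains the example mentioned above.

\section{Minimization by truncation -- Proof of
Theorem~\ref{thm1}}\label{sec2}

We write
\[
\langle u,\psi\rangle=\iint_{\R^{2n}}
\frac{(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dx\,dy .
\]
If $\psi$ vanishes outside a ball $B$ and $\KK(u,B)$, $\KK(\psi,B)$ are
finite, then
\begin{equation}\label{expand}
\KK(u+\psi,B)=\KK(u,B)+\langle u,\psi\rangle+\KK(\psi,B).
\end{equation}
If moreover $u$ is bounded and $\psi\in C^\infty_c(B)$, then
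$\langle u,\psi\rangle=\int u\,L\psi$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $B=B_r$ and $u^t(x)=u(x',x_n+t)$. Each $u^t$ is a $C^1$ solution with
$|u^t|<1$, so it has finite energy in all balls. By mollification of $\psi$,
\begin{equation}\label{weak}
\langle u^t,\psi\rangle=-\int_B W'(u^t)\,\psi\,dx
\end{equation}
for all bounded $\psi$ vanishing outside $B$ with $\KK(\psi,B)<+\infty$.

Let $w=u$ outside $B$, with $\FF(w,B)<+\infty$. Truncation at $\pm1$ does
not increase the energy, so we may assume $|w|\le1$. Since
$\FF(u+\theta(w-u),B)\to\FF(w,B)$ as $\theta\uparrow1$, we may even assume
$\sup_B|w|<1$. By Dini's theorem there is then $T>0$ with
$u^{-T}\le w\le u^T$ in $\R^n$. The functions
\[
w_t=\max\big\{u^{-t},\min\{w,u^t\}\big\},\qquad 0\le t\le T,
\]
equal $u$ outside $B$, have finite energy in $B$, and join $w_0=u$ to
$w_T=w$.

Let $0\le t<t+h\le T$ and $\psi=w_{t+h}-w_t=\psi^+-\psi^-$. Then
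$|\psi|\le Mh$, where $M=\sup_{B_{r+T}}|\nabla u|$. The function $u^t-w_t$
is nonnegative and vanishes where $\psi>0$. Hence the integrand of
$\langle u^t-w_t,\psi^+\rangle$ is nonpositive, and \eqref{weak} gives
\[
\langle w_t,\psi^+\rangle\ge\langle u^t,\psi^+\rangle
=-\int_B W'(w_t)\,\psi^+dx .
\]
Likewise $w_t-u^{-t}$ is nonnegative and vanishes where $\psi<0$, so
$\langle w_t,\psi^-\rangle\le-\int_B W'(w_t)\psi^-dx$. Subtracting and using
\eqref{expand}, we get
\[
\FF(w_{t+h},B)-\FF(w_t,B)\ge
\int_B\big(W(w_t+\psi)-W(w_t)-W'(w_t)\psi\big)\,dx\ge-|B|\,Mh\,\omega(Mh),
\]
where $\omega$ is the modulus of continuity of $W'$ on $[-1,1]$. We add
these inequalities over $N$ steps of length $h=T/N$ and obtain
$\FF(w,B)-\FF(u,B)\ge-|B|\,MT\,\omega(MT/N)$. It remains to let
$N\to\infty$.
\end{proof}

\section{Solving the equation on the line}\label{sec3}

In this section $n=1$ and $W$ is any double-well potential of class $C^2$.
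Fix $\lambda>\max_{[-1,1]}|W''|$ and put
\[
g(t)=t-\frac{W'(t)}{\lambda}\quad\text{for }|t|\le1,\qquad
g(t)=\sign t\quad\text{for }|t|>1 .
\]
The function $g$ is Lipschitz and nondecreasing. It restricts to a $C^1$
bijection of $[-1,1]$ with $g'>0$, whose inverse we denote by $g^{-1}$. Let
$J=J_\lambda$ be the kernel of $\lambda(L+\lambda)^{-1}$. By
Lemma~\ref{kernel}, $J$ is even and positive, $\int J=1$, and a function
$u:\R\to[-1,1]$ is a solution of \eqref{eq} if and only if
\begin{equation}\label{conv}
u=J*g(u)
\end{equation}
almost everywhere. The right-hand side is continuous, and we always identify
$u$ with it. Nothing else about $J$ is used in this section.

The potential enters through the function
$V(t)=\int_t^1(b-g^{-1}(b))\,db$. The substitution $b=g(\sigma)$ and
Taylor's formula give
\[
\lambda V(g(\tau))=W(\tau)-\frac{W'(\tau)^2}{2\lambda}\ge W(g(\tau))
\qquad\text{for }|\tau|\le1 .
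\]
Therefore
\begin{equation}\label{V}
V(\pm1)=0\qquad\text{and}\qquad V>0\ \text{ in }(-1,1).
\end{equation}

We call \emph{profile} a continuous nondecreasing function $v\in\XX$. For
$b\in(-1,1)$ we define the first point at which $v$ reaches the level $b$,
and the defect of $v$ at that level, by
\[
X(b)=\min\{x:v(x)=b\},\qquad D(b)=g^{-1}(b)-(J*v)(X(b)).
\]
We also set $\Gamma(r)=\int_r^{+\infty}J$.

\begin{lemma}\label{levels}
Every profile $v$ satisfies $\int_{-1}^1D(b)\,db=0$ and
\begin{equation}\label{ineq}
V(v(x))+\int_{v(x)}^1D(b)\,db\le v(x)-v(x-R)+\Gamma(R)
\qquad\text{for all }x\in\R,\ R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $X(a)\le y$ if and only if $a\le v(y)$, we have
$v(y)=1-\int_{-1}^1\chi_{\{y<X(a)\}}\,da$. Convolution with $J$ gives
$(J*v)(x)=1-\int_{-1}^1\Gamma(x-X(a))\,da$, and so
\[
b-g^{-1}(b)+D(b)=\int_{-1}^1\Gamma\big(X(b)-X(a)\big)\,da-(1-b).
\]
We integrate over $b\in(t,1)$. As $\Gamma(r)+\Gamma(-r)=1$, the square
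$\{t<a,b<1\}$ contributes $(1-t)^2/2$, which cancels the integral of $1-b$.
Thus, for $t\in[-1,1]$,
\begin{equation}\label{identity}
V(t)+\int_t^1D(b)\,db=\int_t^1\!\int_{-1}^t
\Gamma\big(X(b)-X(a)\big)\,da\,db .
\end{equation}
The choice $t=-1$ proves the first claim. Now take $t=v(x)$. The domain of
integration on the right has area at most $1$. Where $a\le v(x-R)$ we have
$X(b)-X(a)\ge R$, so the integrand is at most $\Gamma(R)$. The rest of the
domain has area at most $2(v(x)-v(x-R))$, and there the integrand is at most
$\Gamma(0)=1/2$. This proves \eqref{ineq}.
\end{proof}

\begin{proposition}\label{existence}
Equation \eqref{eq} has a nondecreasing solution $u\in\XX$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and iterate the order-preserving map
$v\mapsto g(J*v+\eps x)$, starting from $v\equiv-1$. The iterates take
values in $[-1,1]$, are nondecreasing in $x$, and form a nondecreasing
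sequence. Their limit $v_\eps$ satisfies
\[
v_\eps(x)=g\big((J*v_\eps)(x)+\eps x\big).
\]
Hence $v_\eps$ is continuous and equals $\sign x$ for $|x|\ge2/\eps$, so it
is a profile. Its defect is $D=\eps X$. This function is increasing and, by
Lemma~\ref{levels}, has mean zero. Consequently $\int_t^1D\ge0$ for all $t$,
and \eqref{ineq} yields
\begin{equation}\label{tight}
V(v_\eps(x))\le v_\eps(x)-v_\eps(x-R)+\Gamma(R)
\qquad\text{for all }x\in\R,\ R>0 .
\end{equation}

Let $x_\eps$ be a zero of $v_\eps$, so that $|\eps x_\eps|\le2$. By Helly's
selection theorem, along a sequence $\eps\to0$ we have $\eps x_\eps\to\mu$
and $v_\eps(\cdot+x_\eps)\to v$ at every point. The limit $v$ is
nondecreasing, vanishes at $0$, satisfies \eqref{tight}, and solves
\[
v=g(J*v+\mu).
\]
In \eqref{tight} we let $x\to\pm\infty$ and then $R\to+\infty$, and we find
$V(v(\pm\infty))\le0$. Since $v(-\infty)\le0\le v(+\infty)$, \eqref{V} shows
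that $v(\pm\infty)=\pm1$. Letting $x\to\pm\infty$ in the equation now gives
$g(1+\mu)=1$ and $g(-1+\mu)=-1$. The first equality forces $\mu\ge0$ and the
second $\mu\le0$. Thus $\mu=0$, and $u=J*v$ solves \eqref{conv}.
\end{proof}

\begin{proposition}\label{uniqueness}
Any two solutions $u_1,u_2\in\XX$ with values in $[-1,1]$ are translates of
each other.
\end{proposition}

\begin{proof}
After translations, $u_1(0)=u_2(0)=0$. Put $v_i=g(u_i)$, so that
$u_i=J*v_i$, and consider the profile
\[
v(x)=\sup_{y\le x}\,\max\{v_1(y),v_2(y)\}.
\]
For each $b\in(-1,1)$, the point $X(b)$ is the first one at which
$\max\{v_1,v_2\}$ reaches $b$. So $v_i(X(b))=b$ for some $i$, depending on
$b$. Then $g^{-1}(b)=u_i(X(b))$ and
\[
D(b)=\big(J*(v_i-v)\big)(X(b))\le0 .
\]
By Lemma~\ref{levels}, $D$ has mean zero, so $D(b)=0$ for some $b$. Since
$J>0$, the corresponding $v_i$ coincides with $v$, say $v_1=v\ge v_2$.
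Finally, $(J*(v_1-v_2))(0)=u_1(0)-u_2(0)=0$, and $J>0$ gives $v_1=v_2$.
\end{proof}

\section{The 1-D minimizer -- Proof of Theorem~\ref{thm2}}\label{sec4}

Let $u=u^{(0)}$ be the solution given by Proposition~\ref{existence},
translated so that $u(0)=0$. The uniqueness statement in (i) is
Proposition~\ref{uniqueness}. We prove the remaining statements in four
steps. Here $C^{0,\beta}$ denotes the bounded, globally $\beta$-H\"older
functions on $\R$, with $C^{0,0}=L^\infty$.

\medskip\noindent
\emph{Step 1. Claim: $u\in C^1(\R)$, $u'>0$, equation \eqref{eq} holds at
every point, and {\rm(iv)} is true.}

If $u\in C^{0,\beta}$, then $g(u)\in C^{0,\beta}$, and \eqref{conv} and
Lemma~\ref{kernel}(c) raise the exponent to $\min\{\beta+s,1\}$. Starting
from $\beta=0$, finitely many steps show that $u\in C^1(\R)$ with bounded
derivative $p=u'$. Differentiating \eqref{conv}, we get
\begin{equation}\label{derivative}
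p=J*\big(g'(u)\,p\big).
\end{equation}
Since $p\ge0$ and $p\not\equiv0$, it follows that $p>0$.
Lemma~\ref{kernel}(c) also gives $p\in C^{0,s}$. Hence
$2u(x)-u(x+z)-u(x-z)=O(|z|^{1+s})$ uniformly in $x$. As $1+s>2s$, the
integral defining $Lu$ converges to a continuous function, and \eqref{eq}
holds pointwise.

If $s>1/2$, Lemma~\ref{kernel}(c) applied to \eqref{derivative} gives
$p\in C^1$ at once. If $W''$ is $\gamma$-H\"older with
$1-2s<\gamma\le1$, then $g'(u)\in C^{0,\gamma}$. The same iteration as above
gives $p\in C^{0,\gamma}$, and one more step gives $p\in C^1$.

\medskip\noindent
\emph{Step 2. Claim: the estimates in {\rm(iii)} hold.}

Choose $\kappa>0$ and $R\ge1$ such that $W''(u(x))\ge\kappa$ for $|x|\ge R$.
The differentiated equation $Lp+W''(u)p=0$ can be written as
\[
Lp+\kappa p=\kappa f,\qquad
f=\Big(1-\frac{W''(u)}{\kappa}\Big)p\le C\chi_{[-R,R]},
\]
and $f$ is bounded. By Lemma~\ref{kernel}(a) and (b), for $|x|\ge2R$,
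\[
0<p(x)=(J_\kappa*f)(x)\le C\int_{-R}^RJ_\kappa(x-y)\,dy\le C|x|^{-1-2s}.
\]
Integration from $\pm\infty$ gives the bound for $u-\sign x$.

\medskip\noindent
\emph{Step 3. Claim: $u$ is a global minimizer.}

By Step 1 and Theorem~\ref{thm1}, $u$ is a local minimizer in every $B_r$.
Write $\ell=1+|x|$. Step 2 gives $W(u(x))\le C\ell^{-2s}$ and
$p(x)\le C/\ell$. The latter bound implies
$|u(x+z)-u(x)|\le C\min\{1,|z|/\ell\}$ for all $z$. Therefore
\[
\FF(u,[-R,R])\le\int_{-R}^R\bigg(\int_\R
\frac{|u(x+z)-u(x)|^2}{|z|^{1+2s}}\,dz+W(u(x))\bigg)dx
\le C\int_{-R}^R\frac{dx}{(1+|x|)^{2s}} .
\]
The last term is at most $C\Psi(R)$ for $R\ge2$, so $\GG(u)<+\infty$.

\medskip\noindent
\emph{Step 4. Claim: every global minimizer $w\in\XX$ is a translate of
$u$.}

Since $\GG(w)<+\infty$, the energy of $w$ is finite in every ball. Let
$\delta>0$ be so small that $W$ is strictly increasing on $[1,1+2\delta]$,
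and let
\[
\theta(t)=\min\big\{t,\max\{1,\,2+2\delta-t\}\big\}.
\]
This function is $1$-Lipschitz, it is the identity for $t\le1+\delta$, and
$W(\theta(t))<W(t)$ for $t>1+\delta$. The set $\{w>1+\delta\}$ lies in some
$B_r$, because $w\in\XX$. If it had positive measure, $\theta(w)$ would be a
competitor in $B_r$ with smaller energy. Letting $\delta\to0$ we get
$w\le1$ almost everywhere, and in the same way $w\ge-1$. By \eqref{expand},
the vanishing of the first variation says that $w$ solves \eqref{eq}. Now
Proposition~\ref{uniqueness} applies.

\medskip
This finishes the proof of Theorem~\ref{thm2}.\qed

\section{Appendix}

Section~\ref{resolvent} contains the linear facts used above. The other two
sections serve only to compare our statements with those of \cite{PSV}.

\subsection{The resolvent kernel}\label{resolvent}

The following properties are classical. We derive them from Kato's formula
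\cite{Kato} for the resolvent of a fractional power.

\begin{lemma}\label{kernel}
Let $n=1$ and $\lambda>0$. There is an even function $J_\lambda>0$, with
$\int J_\lambda=1$, such that:
\begin{itemize}
\item[(a)] For $u,f\in L^\infty(\R)$, the equation $Lu+\lambda u=\lambda f$
holds in the sense of distributions if and only if $u=J_\lambda*f$ almost
everywhere.
\item[(b)] $c\le|x|^{1+2s}J_\lambda(x)\le C$ for $|x|\ge1$, with
$c,C>0$ depending on $s$ and $\lambda$.
\item[(c)] Let $0\le\beta\le\alpha\le1$ and $\alpha<\beta+2s$. If
$f\in C^{0,\beta}$, then $J_\lambda*f\in C^{0,\alpha}$. If $\alpha=1$, then
also $J_\lambda*f\in C^1(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Fourier symbol of $L/\lambda$ is $a|\xi|^{2s}$ for some $a>0$. The
function $(1+a\zeta^s)^{-1}$ is holomorphic and bounded on
$\mathbb C\setminus(-\infty,0]$, and it vanishes at infinity. Cauchy's
formula at $\zeta=\xi^2$, with the contour collapsed onto the cut
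$\{-\rho^2:\rho>0\}$, gives
\[
\frac1{1+a|\xi|^{2s}}=\int_0^\infty\frac{\rho^2}{\rho^2+\xi^2}\,
\nu(\rho)\,d\rho,\qquad
\nu(\rho)=\frac{2\sin(\pi s)}{\pi}\,
\frac{a\rho^{2s-1}}{|1+ae^{i\pi s}\rho^{2s}|^2}.
\]
Note that $\nu(\rho)$ is comparable to $\min\{\rho^{2s-1},\rho^{-2s-1}\}$,
and that $\int\nu=1$, as we see by letting $\xi\to0$. The function
$E_\rho(x)=\frac\rho2e^{-\rho|x|}$ has Fourier transform
$\rho^2/(\rho^2+\xi^2)$. Thus
\begin{equation}\label{J}
J_\lambda(x):=\int_0^\infty E_\rho(x)\,\nu(\rho)\,d\rho
\end{equation}
is even and positive, has integral $1$, and has Fourier transform
$(1+a|\xi|^{2s})^{-1}$.

(a) Writing $L$ with second differences, we see that it is bounded from
$W^{2,1}(\R)$ to $L^1(\R)$. For $\varphi\in C_c^\infty(\R)$, the Fourier
transform gives
\[
J_\lambda*(L+\lambda)\varphi=(L+\lambda)(J_\lambda*\varphi)=\lambda\varphi .
\]
Hence $u=J_\lambda*f$ satisfies
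$\int u\,(L+\lambda)\varphi=\lambda\int f\varphi$. Conversely, if $u$
satisfies this relation for all test functions, then by density it does so
for all functions in $W^{2,1}(\R)$. Testing with $J_\lambda*\varphi$ gives
$\int u\varphi=\int(J_\lambda*f)\varphi$.

(b) For $|x|\ge1$, formula \eqref{J} gives
\[
c\int_0^{1/|x|}\rho^{2s}\,d\rho\le J_\lambda(x)\le
C\int_0^\infty\rho^{2s}e^{-\rho|x|}\,d\rho,
\]
and both sides are multiples of $|x|^{-1-2s}$.

(c) The function $f_\rho=E_\rho*f$ is of class $C^1$, and
\[
|f_\rho'(x)|=\Big|\int E_\rho'(z)\big(f(x-z)-f(x)\big)\,dz\Big|
\le C\rho^{1-\beta}.
\]
It follows that
\[
|f_\rho(x+h)-f_\rho(x)|\le C\min\{|h|^\beta,|h|\rho^{1-\beta}\}
\le C|h|^\alpha\rho^{\alpha-\beta}.
\]
Since $0\le\alpha-\beta<2s$, the function $\rho^{\alpha-\beta}\nu(\rho)$ is
integrable, so $J_\lambda*f=\int f_\rho\,\nu(\rho)\,d\rho$ belongs to
$C^{0,\alpha}$. If $\alpha=1$, dominated convergence shows that it has a
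continuous derivative.
\end{proof}

\subsection{A remark on pointwise solutions}

The next lemma is a standard use of sup-convolutions.

\begin{lemma}\label{pointwise}
Let $u$ and $f$ be bounded and continuous on $\R^n$. If $Lu(x)=f(x)$ at
every point, in the principal value sense, then $Lu=f$ in the sense of
distributions.
\end{lemma}

\begin{proof}
Put $\Delta_zu(x)=2u(x)-u(x+z)-u(x-z)$ and
$L_\delta u=\int_{|z|>\delta}\Delta_zu\,|z|^{-n-2s}dz$. Let
$u_\eps(x)=\max_y\{u(y)-|x-y|^2/\eps\}$. A maximum point $y$ satisfies
$|y-x|\le C\sqrt\eps$. Using first $y\pm z$ and then $y$ as competitors for
$u_\eps(x\pm z)$, we find
\[
\Delta_zu_\eps(x)\le\min\{\Delta_zu(y),\,2|z|^2/\eps\}.
\]
Thus $L_\delta u_\eps\le C_\eps$ uniformly in $\delta$, and
\[
\limsup_{\delta\to0}L_\delta u_\eps(x)\le
f_\eps(x):=\max_{|y-x|\le C\sqrt\eps}f(y).
\]
For $0\le\varphi\in C_c^\infty(\R^n)$, Fatou's lemma gives
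$\int u_\eps L\varphi=\lim_{\delta\to0}\int\varphi\,L_\delta u_\eps
\le\int f_\eps\varphi$. Letting $\eps\to0$, we obtain $Lu\le f$ in the sense
of distributions. The same argument applies to $-u$.
\end{proof}

\subsection{A $C^2$ potential whose minimizer is not $C^2$}\label{example}

Let $s\le1/2$ and $W_0(t)=(1-t^2)^2$. Let $u\in C^2(\R)$ be the
corresponding minimizer with $u(0)=0$, and let $\lambda$ and $J$ be as in
Section~\ref{sec3}. By uniqueness, $u$ is odd. By \eqref{derivative} and
Lemma~\ref{kernel}(b), $u'(x)\ge c(1+|x|)^{-1-2s}$.

Take an odd $f\in C^1_c(\R)$ with $f'=0$ on $[1/2,1]$ and
$f'(1+z)=1/|\log z|$ for $0<z<z_0$, and set $\phi=J*f\in C^1(\R)$. By
\eqref{J} we have $|J'(z)|\le C|z|^{-2-2s}$ and, because $s\le1/2$, also
$-J'(z)\ge c/z$ for $0<z<1$. Hence $\phi'(x)=O(|x|^{-2-2s})$ at infinity,
while
\[
\phi''(1-h)=O(1)+\int_0^{z_0}\frac{-J'(h+z)}{|\log z|}\,dz\to+\infty
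\qquad\text{as }h\downarrow0 .
\]
For small $\eps>0$, the function $\tilde u=u+\eps\phi\in\XX$ is therefore
odd, has positive derivative, and is not of class $C^2$.

Define $W$ on $[-1,1]$ by $W(1)=0$ and
\[
W'(\tilde u)=-L\tilde u=W_0'(u)-\eps\lambda(f-\phi).
\]
Then $W$ is even, $W'(\pm1)=0$, and
\[
W''(\tilde u)=\frac{W_0''(u)-\eps\lambda(f'-\phi')/u'}{1+\eps\phi'/u'} .
\]
The quotients $f'/u'$ and $\phi'/u'$ are continuous and vanish at infinity.
So $W\in C^2([-1,1])$, $W''(\pm1)=W_0''(\pm1)$, and $W''\to W_0''$ uniformly
as $\eps\to0$. In particular, $W>0$ in $(-1,1)$ for small $\eps$. Extended
by $W_0$ outside $[-1,1]$, the potential $W$ satisfies the hypotheses of
Theorem~\ref{thm2}. By (i) and (ii) its minimizer is $\tilde u$, which is
not of class $C^2$.

\end{document}
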